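\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\vphi}{\varphi}
\newcommand{\dif}{\mathrm{dif}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\unr}{\mathrm{unr}}
\newcommand{\tord}{{\nabla\mathrm{ord}}}
\newcommand{\inv}{^{-1}}
\newcommand{\wh}[1]{{\widehat{#1}}}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Gr}{Gr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{ppn}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{Triangulordinary Local Conditions by Integration}
\author{Claude}
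\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $K$ be a $p$-adic field with arbitrary perfect residue field.
Pottharst proved that a triangulordinary $(\vphi,\Ga_K)$-module over
the Robba ring is semistable and that, under a hypothesis on slopes,
its Bloch--Kato local condition is cut out by its filtration. We give
a short proof of this theorem in its full generality. Periods are
constructed by integrating Laurent series, and extensions are split
with the help of one polynomial in the connection. The proof does not
use the $p$-adic monodromy theorem, local duality, or the cohomology
of torsion $(\vphi,\Ga_K)$-modules.
\end{abstract}

\tableofcontents

\section{Introduction}

An ordinary Galois representation has two natural local conditions at
$p$. Greenberg's \cite{G} is defined by the ordinary filtration, and
that of Bloch--Kato \cite{BK} by periods. Flach \cite[Lemma 2]{Fl}
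compared the two. Pottharst \cite[Theorem 3.1]{P1} extended the
comparison to {\it triangulordinary} $(\vphi,\Ga_K)$-modules, whose
filtrations need not have \'etale graded pieces, over fields $K$ with
any perfect residue field. He also showed that these modules are
semistable, as Perrin-Riou \cite{PR} and Berger \cite[\S6]{B1} had
done for ordinary representations. His result is Theorem
\ref{thm-main} below.

The proof in \cite{P1} appeals twice to a non-\'etale version of
\cite[Th\'eor\`eme 6.2]{B1}, which says that a de~Rham extension of
semistable objects is semistable. That result is deduced from the
$p$-adic monodromy theorem, and hence from the theorem of Andr\'e,
Kedlaya and Mebkhout. The comparison of local conditions also takes an
induction on the length of the filtration, followed by an induction on
the weight that uses Liu's results \cite{L} on the torsion module
$D/tD$. The later treatments of local conditions in \cite{Ben,P2,N}
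assume $K/\bbQ_p$ finite. There one has the Euler--Poincar\'e formula
and the duality theorem of \cite{L}, which are not available for
infinite residue fields.

In this paper we prove the theorem by a direct calculation. Suppose
the residue field is algebraically closed, write $F^*$ for the
filtration on $D$, and let $\nabla$ be the infinitesimal action of
$\Ga_K$. On the lattice
\[
M = \sum_n t^{-n}F^n \subset D[t\inv],
\]
the matrix of $\nabla$ is strictly triangular and divisible by $t$. So
the semistable periods of $D$ are found by taking primitives. To
compare local conditions, the main task is to split an extension $E$
of the unit object by $D$, given that $F^1=0$ and that $E_\dif^+$ is
split. We take any lift $e_0 \in E$ of $1$ and replace it by
\[
e = (1+\nabla)(1+\nabla/2)\cdots(1+\nabla/h)\,e_0, \qquad h \gg 0.
\]
This is again a lift of $1$, and $\nabla e \in tM$. One more primitive
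makes it $\Ga_K$-invariant, and the slope hypothesis removes the
logarithms. All weights are treated at once, with no d\'evissage.
Apart from the basic properties of the objects in the statement, we
use only the existence of $\nabla$ and the Dieudonn\'e--Manin theorem.

The tools come from earlier work. The connection, and the link between
its unipotence and semistability, are due to Berger \cite{B1,B2}, and
$M$ is an explicit form of his module $\mathbf{N}_\dR$. Products of
operators $\nabla-j$ are used to move between $\mathbf{N}_\dR$ and $D$
in the constructions of Perrin-Riou's exponential by Berger \cite{B3}
and Nakamura \cite{N}. Over $\bbQ_p$, a de~Rham criterion in terms of
the ordering of the weights is given by Bella\"iche--Chenevier
\cite[Proposition 2.3.4]{BC}. For Galois representations, it is known
that the semistability of de~Rham extensions can be reached without
the monodromy theorem: see Colmez \cite{C}, and \cite[Remarque
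6.1]{B1}, which mentions an earlier argument through the cohomology of
$(\vphi,\Ga_K)$-modules (we have not seen that argument). From
\cite{P1} we keep the plan of reducing to an algebraically closed
residue field and to $F^1=0$, and the closing use of
Dieudonn\'e--Manin together with $N\vphi=p\vphi N$. Our contribution
is the calculation displayed above, which replaces everything in
between, and a single lemma that handles all the descent. No result of
\cite{P1} is assumed.

The paper is organized as follows. In \S\ref{sect-review} we fix
notation and state the standard facts that we use. In
\S\ref{sect-local} we state the theorem, reduce to an algebraically
closed residue field, and prove the two parts in turn.

\section{Review of $(\vphi,\Ga_K)$-modules and their connections}
\label{sect-review}

Throughout, $K$ is a complete discretely valued field of
characteristic $0$ whose residue field $k$ is perfect of
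characteristic $p$. General references for this section are \cite{B1}
and \cite{B2}.

\subsection{Rings and modules}\label{sect-rings}

Put $K_m = K(\mu_{p^m})$ for $1 \leq m \leq \infty$, put $\Ga_K =
\Gal(K_\infty/K)$, and let $\chi$ be the cyclotomic character. Let
$k'$ be the residue field of $K_\infty$, and put $K_0 = W(k)[1/p]$ and
$K_0' = W(k')[1/p]$.

The Robba ring $\calR = B^\dag_{\rig,K}$ consists of the Laurent
series over $K_0'$ in a variable $T=\pi_K$ that converge on some
annulus $\rho<|T|<1$. Those with bounded coefficients form a field.
The ring $\calR$ carries commuting actions of $\vphi$ and $\Ga_K$, and
contains an element $\pi$ with $\vphi(1+\pi) = (1+\pi)^p$ and
$\ga(1+\pi) = (1+\pi)^{\chi(\ga)}$. As a series in $T$, this element
has integral coefficients, and its reduction modulo $p$ is a nonzero
element of $Tk'[\![T]\!]$. We put $t=\log(1+\pi)$, so that $\vphi t =
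pt$ and $\ga t = \chi(\ga)t$.

We adjoin to $\calR$ a variable $\ell = \log\pi$, with
\[
\vphi\ell = p\ell+\log(\vphi(\pi)/\pi^p)
\quad\text{and}\quad
\ga\ell = \ell+\log(\ga(\pi)/\pi).
\]
The operator $N = -\frac{p}{p-1}\,d/d\ell$ commutes with $\Ga_K$ and
satisfies $N\vphi = p\vphi N$.

A $(\vphi,\Ga_K)$-module is a finite free $\calR$-module $D$ with
commuting, continuous, semilinear actions of $\vphi$ and $\Ga_K$, such
that $\vphi(D)$ spans $D$. We write $D[\ell] = \calR[\ell]
\otimes_\calR D$, and so on. The group $H^1(D)$ classifies extensions
$0 \to D \to E \to \calR \to 0$ of $(\vphi,\Ga_K)$-modules. An
extension is split exactly when $1 \in \calR$ has a lift in $E$ fixed
by $\vphi$ and $\Ga_K$.

Slopes are normalized as in \cite{P1}: they are the valuations of the
eigenvalues of $\vphi$ on a basis of eigenvectors over a suitable
extension of $\calR$, and they do not change when $K$ is replaced by
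$\wh{K^\unr}$. We meet them only for modules $t^n\calR \otimes_{K_0}
U$, where $k$ is algebraically closed and $U$ is a $\vphi$-module over
$K_0$. The slopes of such a module are those of $U$ increased by $n$.
For these $U$, the Dieudonn\'e--Manin theorem \cite{M} gives
\begin{equation}\label{eqn-DM}
(\vphi-1)U = U, \qquad\text{and}\qquad
U^{\vphi=p\inv} = 0 \ \text{ unless $-1$ is a slope of $U$.}
\end{equation}

\subsection{Periods}\label{sect-periods}

As is customary, $K_\infty[\![t]\!]$ means $\bigcup_m K_m[\![t]\!]$.
(Our arguments apply equally to the full power series ring, with
limits taken modulo each power of $t$.) Each $a \in \calR[\ell]$ has,
for $m \gg 0$, a localization $\iota_m(a) \in K_m[\![t]\!]$. The maps
$\iota_m$ respect the ring operations and the $\Ga_K$-action, and
$\iota_m(t) = t/p^m$. Up to a Frobenius twist of the coefficients,
they are the Taylor expansions at the zeros of $t$, all of which are
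simple. Hence, for $a \in \calR$,
\begin{equation}\label{eqn-div}
a \in t\calR \iff \iota_m(a) \in tK_m[\![t]\!]
\ \text{ for all } m \gg 0
\end{equation}
(see \cite[\S4]{B1} and \cite[\S I.2]{B2}).

Base change along $\iota_m$ attaches to $D$ a free
$K_\infty[\![t]\!]$-module $D_\dif^+$ with semilinear $\Ga_K$-action.
This functor is exact, and $\vphi$ identifies the results for all
large $m$. Put $D_\dif = D_\dif^+[t\inv]$. Each $x \in D[\ell,t\inv]$
then has localizations $\iota_m(x) \in D_\dif$ for $m \gg 0$. The
$\iota_m$ are $\Ga_K$-equivariant, carry $D[\ell]$ into $D_\dif^+$,
and carry any given basis of $D$ to a basis of $D_\dif^+$ once $m$ is
large.

Let $d$ be the rank of $D$, and let $(A,X)$ be one of the pairs
\begin{equation}\label{eqn-pairs}
(\calR[\ell,t\inv],\,D[\ell,t\inv]), \qquad
(K_\infty(\!(t)\!),\,D_\dif), \qquad
(K_\infty[\![t]\!],\,D_\dif^+).
\end{equation}
The invariants $X^{\Ga_K}$ are written $D_\st$, $D_\dR$, $D_\dR^+$,
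respectively. They are vector spaces over $A^{\Ga_K} = (\Frac
A)^{\Ga_K}$, which is $K_0$, $K$, $K$, respectively. By the usual
argument with a shortest relation, invariants that are independent
over this field are independent over $A$. So $\dim X^{\Ga_K} \leq d$,
with equality if and only if no nonzero $A$-linear form $X \to A$
vanishes on $X^{\Ga_K}$. When equality holds, $D$ is called {\it
semistable}, {\it de~Rham}, or {\it +de~Rham}, respectively.

The Bloch--Kato local condition that concerns us is
\[
H^1_{g+}(D) = \ker\left[ H^1(D) \to H^1(\Ga_K,D_\dif^+) \right].
\]
It consists of the extensions $E$ for which $1$ has a
$\Ga_K$-invariant lift in $E_\dif^+$.

\subsection{The connection}

On every $(\vphi,\Ga_K)$-module $D$, the limit
\begin{equation}\label{eqn-nabla}
\nabla x = \lim_{\ga \to 1} \frac{\ga x - x}{\log\chi(\ga)}
\end{equation}
exists and satisfies the Leibniz rule \cite[\S III.1]{B2}. One has
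$\nabla = t(1+\pi)\,d/d\pi$ on $\calR[\ell]$, where $d\ell/d\pi =
1/\pi$, and $\nabla = t\,d/dt$ on $K_\infty[\![t]\!]$. By the product
rule, the limit also exists on $D[\ell,t\inv]$ and on $D_\dif$. The
operator $\nabla$ commutes with $\Ga_K$, with morphisms, and with the
$\iota_m$.

The following fact is well known (cf.\ \cite[\S4]{B1}). We include its
proof because it takes the place of the monodromy theorem.

\begin{lem}\label{lem-primitive}
On $\calR[\ell]$, the operator $\nabla$ has image $t\calR[\ell]$ and
kernel $K_0'$.
\end{lem}

\begin{proof}
The series $1+\pi$ and $d\pi/dT$ are bounded and nonzero, hence units.
So it suffices to show that $d/dT$ is surjective with kernel $K_0'$.
Factoring out the dominant term gives $\pi = cT^s(1+g)$, with $s \geq
1$ and $|g|<1$ on some annulus $\rho<|T|<1$. Then $z =
(\ell-\log(1+g))/s$ satisfies $\calR[\ell] = \calR[z]$ and $z' = 1/T$.

Termwise integration writes any $a \in \calR$ as $b' + r/T$, with $b
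\in \calR$ and $r \in K_0'$. Thus $az^j$ differs from the derivative
of $bz^j + rz^{j+1}/(j+1)$ by a polynomial of degree $<j$ in $z$, and
surjectivity follows by induction. Finally, suppose $a_jz^j + \cdots +
a_0$ has derivative zero, with $a_j \neq 0$. Then $a_j \in K_0'$. If
$j \geq 1$ we also get $a_{j-1}' = -ja_j/T$, which is impossible.
\end{proof}

\section{Local theory}\label{sect-local}

\subsection{Triangulordinary modules and the main theorem}

Let $L = \wh{K^\unr}$, with Robba ring $\calR_L$, and write $D_L =
\calR_L \otimes_\calR D$. Following \cite{P1}, we call $D$ {\it
triangulordinary} with filtration $F^*$ if $F^*$ is a finite
decreasing filtration from $D$ to $0$ by $(\vphi,\Ga_K)$-stable direct
summands and, for every $n \in \bbZ$, the semilinear $\Ga_L$-module
$(\Gr_F^n)_L$ is a direct sum of copies of $t^n\calR_L$. The
corresponding local condition is
\[
H^1_\tord(D) = \ker\left[ H^1(D) \to H^1((D/F^1)_L) \right].
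\]

\begin{thm}[{Pottharst, \cite[Theorem 3.1]{P1}}]\label{thm-main}
Suppose that $D$ is triangulordinary with filtration $F^*$.
\begin{enumerate}
\item The module $D$ is semistable and de~Rham. It is +de~Rham exactly
  when $F^1=0$.
\item If there is no $n \leq 0$ such that $n-1$ is a slope of
  $\Gr_F^n$, then $H^1_\tord(D) = H^1_{g+}(D)$.
\end{enumerate}
\end{thm}

We reduce to the case $K=L$ in \S\ref{sect-descent}, prove (1) in
\S\ref{sect-construct}, and prove (2) in \S\ref{sect-compare}.

\subsection{Galois descent}\label{sect-descent}

Put $L_0 = W(\overline{k})[1/p]$. Because $L/K$ is unramified,
$\calR_L$ is the Robba ring over $L_0$ in the same variable $T$, and
$L_m = K_m \otimes_{K_0'} L_0$ for $m \gg 0$. The group $\Ga_L$ fixes
$L_0$, and it is the kernel of $\Ga_K \twoheadrightarrow
\Gal(K_0'/K_0)$. Let $D$ be any $(\vphi,\Ga_K)$-module and $(A,X)$ a
pair in \eqref{eqn-pairs}. The corresponding pair $(A_L,X_L)$ for
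$D_L$ satisfies $X_L = A_L \otimes_A X$.

\begin{lem}\label{lem-descent}
If an $A$-linear form $\mu \colon X \to A$ vanishes on $X^{\Ga_K}$,
then its extension $X_L \to A_L$ vanishes on $X_L^{\Ga_L}$.
\end{lem}

\begin{proof}
Hilbert's Theorem 90 for the finite extension $K_0'/K_0$ gives
$X^{\Ga_L} = K_0' \cdot X^{\Ga_K}$, so $\mu$ vanishes on $X^{\Ga_L}$.

Choose a continuous $K_0'$-linear map $\la \colon L_0 \to K_0'$ with
$\la(1)=1$, for instance a coordinate for an orthonormal basis
containing $1$. Applied to coefficients (as $1 \otimes \la$ in the
case of $L_m$), it gives an $A$-linear, $\Ga_L$-equivariant map $\la
\colon A_L \to A$, and hence such a map $\la \colon X_L \to X$. For $x
\in X_L^{\Ga_L}$ and $a \in L_0$ we have $\la(ax) \in X^{\Ga_L}$, so
\[
\la(a\mu(x)) = \mu(\la(ax)) = 0.
\]
The forms $\la(a\,\cdot)$ separate the points of $L_0$, hence those of
$A_L$. Therefore $\mu(x)=0$.
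\end{proof}

\begin{cor}\label{cor-descent}
The module $D$ is semistable, de~Rham, or +de~Rham if and only if
$D_L$ is. Moreover, $H^1_{g+}(D)$ is the inverse image of
$H^1_{g+}(D_L)$.
\end{cor}

\begin{proof}
Invariants that are independent over $A$ remain so over $A_L$.
Conversely, if $\dim X^{\Ga_K} < d$, then a nonzero form vanishes on
$X^{\Ga_K}$, and hence on $X_L^{\Ga_L}$. For the last claim, apply the
lemma to the projection $E_\dif^+ \to K_\infty[\![t]\!]$. It is
nonzero on invariants exactly when $1$ has an invariant lift.
\end{proof}

By definition, $H^1_\tord(D)$ is likewise the inverse image of
$H^1_\tord(D_L)$. So it suffices to prove Theorem \ref{thm-main} for
$D_L$. {\it From now on we assume $K=L$.} Thus $k$ is algebraically
closed and $K_0'=K_0$. We write $\Ga=\Ga_K$.

\subsection{Construction of periods}\label{sect-construct}

Both parts of the theorem use the following integration step.

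\begin{lem}\label{lem-integrate}
Let $E$ be a $(\vphi,\Ga)$-module, and let $W \subseteq E[\ell,t\inv]$
be a free $\calR[\ell]$-module with a basis $v_1,\ldots,v_s$ of
$\Ga$-invariants. Suppose that $e \in E[t\inv]$ satisfies
\[
\nabla e \in tW \qquad\text{and}\qquad
(\ga-1)e \in W \ \text{ for all } \ga \in \Ga.
\]
Then $e+W$ contains a $\Ga$-invariant.
\end{lem}

\begin{proof}
By Lemma \ref{lem-primitive}, $\nabla W = tW$ and $W^{\nabla=0} =
\bigoplus K_0v_i$. Choose $v \in e+W$ with $\nabla v=0$. For $\ga \in
\Ga$, the element $(\ga-1)v$ lies in $W^{\nabla=0}$, so it is fixed by
$\Ga$. Hence $(\ga^j-1)v = j(\ga-1)v$ for all $j \geq 1$. If $\ga$ has
finite order, this gives $\ga v=v$. Otherwise, computing
\eqref{eqn-nabla} along the sequence $\ga^{j!} \to 1$ gives $(\ga-1)v
= \log\chi(\ga)\,\nabla v = 0$.
\end{proof}

Now let $D$ be triangulordinary. Lifting bases of the graded pieces,
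we obtain a basis $e_1,\ldots,e_d$ of $D$ and integers $n_i$ such that
$F^n$ is spanned by the $e_i$ with $n_i \geq n$, and
\begin{equation}\label{eqn-e}
\ga e_i \in \chi(\ga)^{n_i}e_i + F^{n_i+1},
\qquad\text{hence}\qquad
\nabla e_i \in n_ie_i + F^{n_i+1}.
\end{equation}
Put $f_i = t^{-n_i}e_i$. Let $M$ be the $\calR$-span of all the $f_i$,
and $M^n$ the span of those with $n_i \geq n$. Since $t^{-n}F^{n+1}
\subseteq tM^{n+1}$, the relations \eqref{eqn-e} give
\begin{equation}\label{eqn-f}
(\ga-1)f_i \in tM^{n_i+1}
\qquad\text{and}\qquad
\nabla f_i \in tM^{n_i+1}.
\end{equation}
In particular, $\nabla M \subseteq tM$. Note also that $M \subseteq D$
if $F^1=0$.

\begin{ppn}\label{ppn-periods}
There are $\Ga$-invariants $v_i \in f_i + M^{n_i+1}[\ell]$ for $1 \leq
i \leq d$. They form a basis of $M[\ell]$ over $\calR[\ell]$ and a
basis of $D_\st$ over $K_0$. The slopes of $D_\st$ are the numbers
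$s-n$, where $n \in \bbZ$ and $s$ is a slope of $\Gr_F^n$.
\end{ppn}

\begin{proof}
Suppose that the $v_j$ with $n_j>n$ have been found. They are obtained
from the corresponding $f_j$ by a unitriangular matrix, so they form a
basis of $W=M^{n+1}[\ell]$. By \eqref{eqn-f}, Lemma
\ref{lem-integrate} applies to each $f_i$ with $n_i=n$, and it yields
$v_i$. In the end we have a basis of $M[\ell]$ made of $d$ invariants.
It is a basis of $D_\st$, because $\dim D_\st \leq d$.

For the same reason, the $v_i$ with $n_i \geq n$ form a basis of
$(F^n)_\st$. Those with $n_i=n$ reduce to an $\calR$-basis of
$t^{-n}\Gr_F^n$. So, as $\vphi$-modules,
\[
\Gr_F^n \cong t^n\calR \otimes_{K_0}
\big((F^n)_\st/(F^{n+1})_\st\big),
\]
which gives the claim about slopes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}(1)]
By the proposition, $D$ is semistable. For $m \gg 0$ the
$\iota_m(v_i)$ form a basis of $D_\dif$ made of invariants, so $D$ is
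de~Rham. If $F^1=0$, then $v_i \in D[\ell]$. These invariants then lie
in $D_\dif^+$, and $D$ is +de~Rham. If $F^1 \neq 0$, take $i$ with
$n_i$ maximal. Then $v_i = t^{-n_i}e_i$ with $n_i \geq 1$, so
$\iota_m(v_i)$ lies in $D_\dR$ but not in $D_\dR^+$. Hence $\dim
D_\dR^+ < d$.
\end{proof}

\subsection{Comparison of local conditions}\label{sect-compare}

\begin{proof}[Proof of Theorem \ref{thm-main}(2)]
Fix an extension $0 \to D \to E \to \calR \to 0$.

Suppose first that its class lies in $H^1_\tord(D)$. Then $1$ has a
lift $e \in E$ that is $\Ga$-invariant modulo $F^1$. Put $Y =
(F^1)_\dif^+$ and fix $m \gg 0$. By \eqref{eqn-e}, for each $j \geq 0$
the operator $\nabla$ acts on $t^jY/t^{j+1}Y$ by a triangular matrix
over $K_m$, with diagonal entries $n_i+j \geq 1$. Solving for one
power of $t$ at a time, we see that $\nabla$ is bijective on $Y$.
Since $\nabla\iota_m(e) \in Y$, there is $u \in \iota_m(e)+Y$ with
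$\nabla u=0$. Each $(\ga-1)u$ lies in $Y$ and is killed by $\nabla$,
so it is zero. Thus $u$ is an invariant lift of $1$, and the class
lies in $H^1_{g+}(D)$.

Conversely, suppose that $1$ has an invariant lift $u \in E_\dif^+$.
We must split $E/F^1$. Replacing $D$ and $E$ by their quotients by
$F^1$, we may assume $F^1=0$. Then $M \subseteq D \subseteq t^{-h}M$
for some $h \geq 0$. Put
\[
P = (1+\nabla)(1+\nabla/2)\cdots(1+\nabla/h).
\]
We have $(\nabla+j)(t^{-j}x) = t^{-j}\nabla x$ and $\nabla M \subseteq
tM$. So the factor $1+\nabla/j$ carries $t^{-j}M$ into $t^{-j+1}M$,
and therefore $PD \subseteq M$. For $m \gg 0$, let $\wh{M}_m$ be the
$K_\infty[\![t]\!]$-span of the $\iota_m(f_i)$. Then $\nabla\wh{M}_m
\subseteq t\wh{M}_m$ by \eqref{eqn-f}, and the same computation gives
$PD_\dif^+ \subseteq \wh{M}_m$.

Choose any lift $e_0 \in E$ of $1$, and put $e = Pe_0$. Since $P$ has
constant term $1$, the element $e$ is also a lift of $1$. Since
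$(\ga-1)e_0$ and $\nabla e_0$ lie in $D$,
\[
(\ga-1)e = P(\ga-1)e_0 \in M
\qquad\text{and}\qquad
\nabla e = P\nabla e_0 \in M.
\]
Moreover, $\nabla u = 0$ and $\iota_m(e_0)-u \in D_\dif^+$. So, for
all $m \gg 0$,
\[
\iota_m(\nabla e) = \nabla P\big(\iota_m(e_0)-u\big)
\in \nabla\wh{M}_m \subseteq t\wh{M}_m.
\]
Applying \eqref{eqn-div} to the coordinates of $\nabla e$ in the basis
$(f_i)$, we conclude that $\nabla e \in tM$.

By Proposition \ref{ppn-periods}, we may now apply Lemma
\ref{lem-integrate} with $W = M[\ell]$. It gives a $\Ga$-invariant
lift $v \in E[\ell]$ of $1$. The element $(\vphi-1)v$ is
$\Ga$-invariant and maps to $0$, so it lies in $D_\st$. By
\eqref{eqn-DM}, after changing $v$ by an element of $D_\st \subseteq
D[\ell]$, we may assume $\vphi v = v$. Likewise $Nv$ lies in $D_\st$,
and
\[
\vphi(Nv) = p\inv N\vphi v = p\inv Nv.
\]
By the hypothesis and Proposition \ref{ppn-periods}, $-1$ is not a
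slope of $D_\st$. So $Nv=0$ by \eqref{eqn-DM}, which means that $v \in
E$. Thus $v$ is a lift of $1$ in $E$ fixed by $\vphi$ and $\Ga$, and
$E$ is split.
\end{proof}

\begin{rem}
The argument of \cite{P1} is specific to the condition ``$g+$''. Ours
applies directly to $H^1_g(D) = \ker[H^1(D) \to H^1(\Ga_K,D_\dif)]$ as
well. If the invariant lift $u$ lies only in $t^{-b}E_\dif^+$, then
$\iota_m(e_0)-u \in t^{-h-b}\wh{M}_m$ for all $m \gg 0$, and it is
enough to replace $h$ by $h+b$ in the definition of $P$. So, under the
hypothesis of Theorem \ref{thm-main}(2), one has $H^1_\tord(D) =
H^1_{g+}(D) = H^1_g(D)$.
\end{rem}

\begin{exmp}
The slope hypothesis entered only in showing that $Nv=0$. The example
in \cite[\S3.4]{P1} shows that it cannot be dropped, and in our terms
it reads as follows. Let $D = \calR f$, where $f$ is $\Ga$-invariant
and $\vphi f = p\inv f$. Let $E = D \oplus \calR e$, with
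\[
(\vphi-1)e = p\inv\log(\vphi(\pi)/\pi^p)\,f
\qquad\text{and}\qquad
(\ga-1)e = \log(\ga(\pi)/\pi)\,f.
\]
Then $v = e-\ell f$ is fixed by $\vphi$ and $\Ga$, and $\iota_m(v)$
shows that the class of $E$ lies in $H^1_{g+}(D)$. The invariant lifts
of $1$ in $E[\ell]$ are the elements of $v+K_0f$, and none of them
lies in $E$. So $E$ is not split, whereas $H^1_\tord(D)=0$.
\end{exmp}

\end{document}
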